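\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sidon bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo proved that for every $\varepsilon>0$ some Sidon sequence is an asymptotic basis of order $3+\varepsilon$. Using a deep theorem of Sawin, Pilatte later reached order $3$, as conjectured by Erd\H os.

We give a short elementary proof of both results. Our basis is the union of an explicit dense Sidon sequence, slightly thinned, and a sparse random sequence.

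We also give a short proof of Cilleruelo's theorem that every large cyclic group has a Sidon basis of order $3$.
\end{abstract}

\maketitle

\section{Introduction}
A subset $A$ of an abelian group is a Sidon set if the sum $a+a'$ of two of its elements, equal or not, determines them up to order. A Sidon basis of order $h$ is a Sidon sequence of positive integers such that every large integer is a sum of $h$ of its terms. Erd\H os conjectured that there is one of order $3$ (see \cite{ESS}). Cilleruelo \cite{C} obtained three approximations to this conjecture, and Pilatte \cite{P} proved it. Our purpose is to prove these results more simply.

We begin with the modular version \cite[Theorem 1.1]{C}, in a slightly stronger form that we need later.

\begin{thm}\label{modular}
For every large $N$ there are disjoint sets $R,T\subset\Z_N$ such that $R\cup T$ is a Sidon set and every element of $\Z_N$ has the form
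$$r+r'+t,\qquad r,r'\in R,\quad r\ne r',\quad t\in T.$$
\end{thm}

The second theorem contains Pilatte's. It therefore also contains \cite[Theorem 1.2]{C}, where each integer is allowed two representations as $a+a'$ with $a\le a'$.

\begin{thm}\label{three}
There is a Sidon sequence $A$ of positive integers such that every large integer $n$ has a representation
$$n=a_1+a_2+a_3,\qquad a_1,a_2,a_3\in A,\quad a_1<a_2\le n^{0.99}.$$
\end{thm}

Applying this to $n-a_4$, where $a_4$ is the least element of $A$, we get the main theorem of Cilleruelo's paper \cite[Theorem 1.3]{C}, the existence of Sidon bases of order $3+\varepsilon$. One sequence serves for all $\varepsilon$.

\begin{thm}\label{eps}
There is a Sidon sequence $A$ of positive integers such that, for each $\varepsilon>0$, every large integer $n$ has a representation
$$n=a_1+a_2+a_3+a_4,\qquad a_1,a_2,a_3,a_4\in A,\quad a_4\le n^{\varepsilon}.$$
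\end{thm}

Sidon bases of orders $7$, $5$ and $4$ were found respectively by Deshouillers and Plagne \cite{DP}, by Kiss \cite{K}, and by Kiss, Rozgonyi and S\'andor \cite{KRS}. Cilleruelo's proof for order $3+\varepsilon$ deletes elements from a random sequence. It controls the damage with Janson's inequality, a sunflower lemma for vectors and a long list of expected values. Pilatte starts from a dense Sidon sequence built from irreducible polynomials, and finds representations with Sawin's equidistribution theorem \cite{S}, which rests on sheaf cohomology. Niu \cite{N}, also using Sawin's theorem, showed that one of the three summands can be taken at most $n^{\theta}$, for any $\theta>0.9473$.

The new point here is to take the summands from two sequences of different densities. Suppose that $B$ is a Sidon sequence with about $x^{\beta}$ terms up to $x$, and that $C$ is a random sequence with about $x^{\kappa}$ terms up to $x$. The Sidon property alone gives $B+B$ about $x^{2\beta}$ elements up to $x$. So $B+B+C$ should contain all large integers when $2\beta+\kappa>1$, however $B$ is distributed. If $\kappa<1/4$, then $C$ is a Sidon sequence apart from finitely many terms. The two conditions are compatible when $\beta>3/8$. A congruence condition excludes all mixed repeated sums except $b+c=b'+c'$, and we destroy these by deleting a negligible part of the denser sequence $B$. Finally we show that $n$ is much more likely to have $j+1$ surviving representations than $j$, for bounded $j$, so it is very unlikely to have none. No concentration inequality is needed.

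Several ingredients are borrowed. The dense sequence is Cilleruelo's discrete logarithm version \cite{C2} of a construction of Ruzsa \cite{R}, and we include its proof. The use of a modular Sidon basis to restrict repeated sums before deleting elements comes from \cite{C}. Random additive complements go back to Erd\H os \cite{E}. The comparison of $j$ with $j+1$ is an instance of the switching method (see \cite{HM}). For Theorem \ref{modular} we use the parabola of Erd\H os and Tur\'an \cite{ET}, as in \cite{C}. We replace the equidistribution of points on curves by independent random choices along disjoint triples, a device used in \cite{P}.

Theorem \ref{modular} is proved in \S 2. In \S 3 we construct $B$ and describe the deletion. Theorem \ref{three} is proved in \S 4, except for three expected values, which are estimated in \S 5.

\subsection{General notation}
For a set $A$ of positive integers, $A(x)$ is the number of its elements up to $x$. For $S\subset \Z_N$, we write $A\equiv S\pmod N$ if the residue of every element of $A$ lies in $S$. Both $f\ll g$ and $g\gg f$ mean that $f$ is at most a constant times $g$ for large values of the variable. Implied constants may depend on the parameters and sequences that have been fixed.

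About the distribution of primes we use only Bertrand's postulate, Chebyshev's bound $\pi(x)\gg x/\log x$, and the existence of a prime $p\equiv1\pmod 3$ in $[x,2x]$ for all large $x$.

\section{The modular version}
\begin{proof}[Proof of Theorem \ref{modular}]
Put $H=\lfloor\sqrt N/2\rfloor$, so that $4H^2\le N\le 5H^2$ for large $N$. Take a prime $p\equiv1\pmod3$ with $H/24\le p\le H/12$. For each $x\in\F_p$ choose integers $\xi_x,\eta_x\in[0,H)$ with
$$\xi_x\equiv x,\qquad \eta_x\equiv x^2\pmod p,$$
and put $s_x=\xi_x+2H\eta_x$ into one of the sets $R$, $T$. All choices are uniform and independent. Each of $\xi_x,\eta_x$ has at most $24$ possible values.

The Sidon property holds for every outcome. Since $s_x+s_y<N$ and $\xi_x+\xi_y<2H$, the residue of $s_x+s_y$ modulo $N$ determines $\xi_x+\xi_y$ and $\eta_x+\eta_y$. Thus it determines $x+y$ and $x^2+y^2$, hence $xy$, hence $x,y$ up to order. In particular the $s_x$ are distinct, so $R\cap T=\emptyset$.

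Let $J$ be the set of integers in $[3p,3H-3p]$. As $|J|>5H/2$, the numbers $u+2Hv$ with $u,v\in J$ fill an interval of at least $2H|J|>N$ integers. It is enough to represent these numbers. Fix $u,v\in J$ and consider in $\F_p$ the system
\begin{equation}\label{conic}
x+y+z=u,\qquad x^2+y^2+z^2=v.
\end{equation}
Let $\omega\in\F_p$ be a primitive cube root of unity. On eliminating $z$ and writing $x=u/3+X$, $y=u/3+Y$, the system becomes
$$2(X-\omega Y)(X-\omega^2Y)=v-u^2/3.$$
The two linear forms are independent, so there are at least $p-1$ solutions. At most $6$ of them have two equal coordinates, since $x=y$, for example, gives the quadratic equation $2x^2+(u-2x)^2=v$. Any one coordinate determines the other two up to order. Hence there are at least $(p-7)/6$ pairwise disjoint three-element sets $\{x,y,z\}$ satisfying \eqref{conic}.

For such a set, the possible values of $\xi_x+\xi_y+\xi_z$ form a progression of difference $p$ in the class of $u$. It starts below $3p$ and ends at or above $3H-3p$, so it contains $u$. In the same way $v$ is a possible value of $\eta_x+\eta_y+\eta_z$. Therefore, with probability at least $\lambda=24^{-6}/8$,
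$$s_x+s_y+s_z=u+2Hv,\qquad s_x,s_y\in R,\quad s_z\in T.$$
Disjoint sets give independent events. The probability that some $u+2Hv$ is not represented is thus at most $9H^2(1-\lambda)^{(p-7)/6}$, which is less than $1$ for large $N$.
\end{proof}

\section{Two tools}
\subsection{A dense Sidon sequence}
The following lemma and its proof are those of \cite[Theorem 1.1]{C2}, with minor changes.

\begin{lem}\label{dense}
Let $\alpha=0.38$. There is a Sidon sequence of positive integers with at least $x^{\alpha-o(1)}$ terms up to $x$.
\end{lem}
\begin{proof}
Let $q_j$ be the $j$-th prime, $g_j$ a primitive root modulo $q_j$, and $Q_k=q_1\cdots q_k$, with $Q_0=1$. Since $Q_k\ge k!$ and $q_k\le 2^k$, there is $k_0$ such that $Q_{k-1}^{\alpha}\ge q_k$ for $k\ge k_0$. For these $k$, let $P_k$ be the set of primes in $(Q_{k-1}^{\alpha},Q_k^{\alpha}]$; they do not divide $Q_k$. For $p\in P_k$ define
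$$a(p)=\sum_{j=1}^k e_j(p)\,4^{j-1}Q_{j-1},$$
where the integers $e_j(p)$ are chosen so that
$$g_j^{e_j(p)}\equiv p\pmod{q_j},\qquad q_j\le e_j(p)<2q_j.$$

Let $p\in P_k$ and $p'\in P_l$ with $l\le k$. We recover $\{p,p'\}$ from $a(p)+a(p')$. Every positive integer has a unique expansion $\sum_j d_j4^{j-1}Q_{j-1}$ with digits $0\le d_j<4q_j$, and there are no carries in our sum. Its digits lie in $[2q_j,4q_j)$ for $j\le l$, lie in $[q_j,2q_j)$ for $l<j\le k$, and vanish for $j>k$. So the sum determines $k$ and $l$ and, by the Chinese remainder theorem, the residues
$$pp'\bmod Q_l\qquad\text{and}\qquad p\bmod (Q_k/Q_l).$$
If $Q_l\le Q_k^{1-\alpha}$, then $p\le Q_k/Q_l$. The second residue gives $p$, and then the first gives $p'$, because $p'\le Q_l$. If $Q_l>Q_k^{1-\alpha}$, then the inequality $\alpha<(1-\alpha)^2$ yields
$$pp'\le Q_k^{\alpha}Q_l^{\alpha}<Q_l^{1-\alpha}Q_l^{\alpha}=Q_l.$$
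The first residue now gives $pp'$, and hence $\{p,p'\}$. Thus the $a(p)$ are distinct and form a Sidon sequence.

If $4^kQ_k\le x<4^{k+1}Q_{k+1}$, at least $\pi(Q_k^{\alpha})-O(1)$ of the $a(p)$ are less than $x$. Since $x<8^{k+1}Q_k=Q_k^{1+o(1)}$, Chebyshev's bound finishes the proof.
\end{proof}

\subsection{Congruences and deletion}
From now on $N,R,T$ are fixed as in Theorem \ref{modular}. Let $a_1<a_2<\cdots$ be the sequence of Lemma \ref{dense}, and let $r_1,r_2,\dots$ run cyclically through the representatives of $R$ in $[0,N)$. Put
$$B=\{b_1<b_2<\cdots\},\qquad b_i=Na_i+r_i.$$
A sum $b_i+b_j$ determines $r_i,r_j$ up to order, hence $a_i+a_j$, hence $i,j$ up to order. So $B$ is a Sidon sequence, and $B(x)\gg x^{\beta}$ with $\beta=0.379$.

\begin{defn}
A set $C$ of positive integers \emph{spoils} an element $b\in B$ if
$$b-b'=c-c'\quad\text{for some } b'\in B \text{ with } b'<b \text{ and some } c,c'\in C.$$
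We write $B_C$ for the set of elements of $B$ that $C$ does not spoil.
\end{defn}

Enlarging $C$ can only make $B_C$ smaller.

\begin{lem}\label{union}
If $C\equiv T\pmod N$ and $C'\subset C$ is a Sidon set, then $B_C\cup C'$ is a Sidon set.
\end{lem}
\begin{proof}
Suppose that $x_1+x_2=x_3+x_4$ in $B_C\cup C'$. Since $R\cup T$ is a Sidon set, we may assume that $x_1\equiv x_3$ and $x_2\equiv x_4\pmod N$. As $R\cap T=\emptyset$, each of these two pairs lies within $B_C$ or within $C'$. If both lie in the same set, the solution is trivial. Otherwise, say, $x_1,x_3\in B_C$ and $x_2,x_4\in C'$. Then $x_1-x_3=x_4-x_2$ must vanish, or else $C$ would spoil the larger of $x_1,x_3$.
\end{proof}

\section{A Sidon basis of order $3$}
\subsection{Strategy of the proof of Theorem \ref{three}}
Put $\theta=0.99$. Then $\beta\theta>3/8$, so we can fix $\gamma<1$ with
$$3/4<\gamma<2\beta\theta.$$
Our random sequence $C$ contains each positive integer $x$ whose residue lies in $T$ with probability $x^{-\gamma}$, independently, and contains no other integers.

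For each large $n$, fix $r\ne r'$ in $R$ and $t\in T$ with $n\equiv r+r'+t\pmod N$. Let $h=h_n=B(n^{\theta})\gg n^{\beta\theta}$. Let $X$ and $Y$ consist of the elements of $B$ up to $n^{\theta}$ in the classes $r$ and $r'$ respectively. These sets are disjoint, and each has at least $\lfloor h/|R|\rfloor\ge h/N$ elements when $n$ is large. Since $B$ is a Sidon sequence,
\begin{equation}\label{unique}
\text{a pair $(x,y)\in X\times Y$ is determined by $y+x$, and also by $y-x$.}
\end{equation}
The candidates for the third summand of $n$ form the set
$$U=\{n-x-y:\ x\in X,\ y\in Y\}.$$
Each $u\in U$ comes from a single pair $(x_u,y_u)$, so $|U|\ge h^2/N^2$. Also $n/2\le u\le n$ and $u\equiv t\pmod N$. Define
\begin{align*}
G_n(C)&=\{u\in U\cap C:\ x_u,y_u\in B_C\},\\
w_n(C)&=1+C(2n)+|\{b_1,\dots,b_h\}\setminus B_C|.
\end{align*}
Each element of $G_n(C)$ gives a representation of $n$ that survives the deletion. We will prove two propositions.

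\begin{prop}\label{typical}
With probability $1$, the sequence $C$ becomes a Sidon set after the removal of finitely many elements, and $w_n(C)=o(h_n)$.
\end{prop}

\begin{prop}\label{switch}
There is $\delta>0$ such that
$$\Po\big(w_n(C)\le\delta h_n\ \text{ and }\ G_n(C)=\emptyset\big)\ll n^{-2}.$$
\end{prop}

They imply Theorem \ref{three}. Indeed, by the Borel--Cantelli lemma there is a sequence $C$ which has the properties in Proposition \ref{typical} and for which $G_n(C)\ne\emptyset$ for all large $n$. Let $C'\subset C$ be a Sidon set with $C\setminus C'$ finite. By Lemma \ref{union}, $A=B_C\cup C'$ is a Sidon sequence. For large $n$, any $u\in G_n(C)$ lies in $C'$, because $u\ge n/2$. Then $n=x_u+y_u+u$ is a representation of the required kind.

\subsection{Adding one element}
In this subsection nothing is random. We fix a large $n$ and drop it from the notation. Call $u\in U$ \emph{safe} for $C$ if
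$$u\notin C\qquad\text{and}\qquad G(C\cup\{u\})=G(C)\cup\{u\}.$$

\begin{lem}\label{add}
Let $C\equiv T\pmod N$, and write $w=w(C)$ and $j=|G(C)|$. Then
\begin{itemize}
\item[i)] $w(C\cup\{u\})\le 2w$ for every $u\in U$;
\item[ii)] all but at most $5(j+1)wh$ elements of $U$ are safe for $C$.
\end{itemize}
\end{lem}
\begin{proof}
Say that $u\in U$ \emph{newly spoils} $b\in\{b_1,\dots,b_h\}$ if $C\cup\{u\}$ spoils $b$ but $C$ does not. In that case
\begin{equation}\label{new}
b-b'=\pm(u-c)\quad\text{for some } b'\in B,\ b'<b,\quad c\in C,\ c\le 2n.
\end{equation}
For given $u$ and $c$, at most one $b$ satisfies this, since $B$ is a Sidon sequence. So adding $u$ increases $w$ by at most $1+C(2n)\le w$, which proves i).

For ii) we discard the $j$ elements of $G(C)$ and three further classes of $u\in U$.
\begin{itemize}
\item[1.] \emph{$C$ spoils $x_u$ or $y_u$.} At most $w$ elements of $X\cup Y$ are spoiled, and each lies in at most $h$ pairs. This class has at most $wh$ elements.

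\item[2.] \emph{$u$ newly spoils $x_v$ or $y_v$ for some $v\in G(C)$.} In \eqref{new} there are at most $2j$ choices for $b$, $h$ for $b'$, $w$ for $c$ and two for the sign. They determine $u$, so this class has at most $4jwh$ elements.

\item[3.] \emph{$u$ newly spoils $x=x_u$ or $y=y_u$.} Suppose that \eqref{new} holds with $b=x$. Then $x+c=b'+u$ or $x+u=b'+c$. Since $R\cup T$ is a Sidon set and $R\cap T=\emptyset$, we get $b'\equiv x\pmod N$, so $b'\in X$. Substituting $u=n-x-y$, we find that
$$y-b'=n-c-2x\qquad\text{or}\qquad y+b'=n-c.$$
By \eqref{unique}, each choice of $c$ and $x$ leaves at most two values of $y$. The case $b=y$ is symmetric, so this class has at most $4wh$ elements.
\end{itemize}
We have discarded at most $j+(4j+5)wh\le5(j+1)wh$ elements. Let $u$ be any other element of $U$. It is neither in $G(C)$ nor in class 1, so $u\notin C$. It is in none of the three classes, so $G(C)\cup\{u\}\subset G(C\cup\{u\})$. The opposite inclusion follows from $B_{C\cup\{u\}}\subset B_C$.
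\end{proof}

\subsection{Proof of Proposition \ref{switch}}
Fix an integer $K$ with $K(2\beta\theta-\gamma)\ge2$, and put $\delta=1/(10K2^KN^2)$. For $0\le j\le K$ let $\mathcal E_j$ be the family of sets $C\equiv T\pmod N$ with
$$w(C)\le 2^j\delta h\qquad\text{and}\qquad |G(C)|=j.$$
We have to bound $\Po(\mathcal E_0)$.

Let $j<K$ and $C\in\mathcal E_j$. By Lemma \ref{add}, the number of elements that are safe for $C$ is at least
$$|U|-5K2^K\delta h^2\ge \frac{h^2}{2N^2},$$
and adding any one of them to $C$ gives a member of $\mathcal E_{j+1}$.

Now let $C$ be random. For $u\in U$, let $F_u$ be the event that $C\setminus\{u\}\in\mathcal E_j$ and $u$ is safe for $C\setminus\{u\}$. If $C\in\mathcal E_j$, at least $h^2/(2N^2)$ of the events $F_u$ occur. If $F_u$ occurs and $u\in C$, then $C\in\mathcal E_{j+1}$ and $u$ is one of the $j+1$ elements of $G(C)$. Finally, $F_u$ is independent of the event $u\in C$, which has probability at least $n^{-\gamma}$. Hence
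\begin{align*}
(j+1)\Po(\mathcal E_{j+1})&\ge\sum_{u\in U}\Po(F_u\text{ and }u\in C)\\
&\ge n^{-\gamma}\sum_{u\in U}\Po(F_u)\ge\frac{h^2}{2N^2n^{\gamma}}\,\Po(\mathcal E_j).
\end{align*}
Using this for $j=0,\dots,K-1$, together with $\Po(\mathcal E_K)\le1$, we obtain
$$\Po(\mathcal E_0)\le K!\left(\frac{2N^2n^{\gamma}}{h^2}\right)^K\ll n^{-K(2\beta\theta-\gamma)}\le n^{-2}.$$
This proves Proposition \ref{switch}.\qed

\subsection{A remark on the exponent}
Of $\beta$ and $\theta$ we use only that $\theta<1$ and $\beta\theta>3/8$. Ruzsa \cite{R} proved that there is a Sidon sequence with $x^{\sqrt2-1+o(1)}$ terms up to $x$. If it is used in place of Lemma \ref{dense}, the exponent $0.99$ in Theorem \ref{three} can be replaced by any
$$\theta>3(\sqrt2+1)/8=0.9053\ldots.$$
This improves the exponent in \cite{N}, and the bound holds for two summands instead of one.

\section{Expected values}
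\begin{proof}[Proof of Proposition \ref{typical}]
For $d\ge1$, the expected number of pairs $\{x,x+d\}\subset C$ is at most
$$\rho(d)=\sum_{x\ge1}x^{-\gamma}(x+d)^{-\gamma}\le d^{-\gamma}\sum_{x\le d}x^{-\gamma}+\sum_{x>d}x^{-2\gamma}\ll d^{1-2\gamma}.$$

The first assertion goes back to Erd\H os and R\'enyi \cite{ER}. A repeated sum in $C$ consists of two pairs $\{x,x+d\}$ and $\{y,y+d\}$ with $x<y$. Either the pairs are disjoint or $y=x+d$. The expected number of these configurations is therefore at most
$$\sum_{d\ge1}\left(\rho(d)^2+d^{-\gamma}\rho(d)\right)\ll\sum_{d\ge1}\left(d^{2-4\gamma}+d^{1-3\gamma}\right),$$
which is finite because $\gamma>3/4$. With probability $1$ there are finitely many of them, and removing their elements leaves a Sidon set.

For the second assertion, let $D(m)$ be the number of elements among $b_1,\dots,b_m$ that $C$ spoils. The differences $b_i-b_k$ with $k<i\le m$ are distinct positive integers, and there are fewer than $m^2$ of them. Since $d^{1-2\gamma}$ decreases,
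$$\E(D(m))\le\sum_{k<i\le m}\rho(b_i-b_k)\ll\sum_{d\le m^2}d^{1-2\gamma}\ll m^{4-4\gamma}.$$
Also $\E(C(m))\ll m^{1-\gamma}$. As $\gamma>3/4$, the series
$$\sum_{i\ge1}\left(\frac{D(2^i)}{2^i}+\frac{C(2^i)}{2^{i/4}}\right)$$
has finite expectation, so with probability $1$ its terms tend to $0$. By monotonicity we then have $D(m)=o(m)$ and $C(m)=o(m^{1/4})$. Since $h_n\gg n^{3/8}$, it follows that $w_n(C)=1+C(2n)+D(h_n)=o(h_n)$.
\end{proof}

\end{document}
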